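\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{A short proof of the strong Gaussian approximation\\ of the mixture Rasch model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mixture Rasch model for the answers of $n$ randomly chosen persons to $m$ test items. Liese, Meister and Kappus showed that it is asymptotically equivalent, in Le Cam's sense, to a Gaussian experiment if $m$ grows slowly with $n$. We give a short and elementary proof. The main step is a total variation bound for sums of independent binary vectors, obtained by dividing the summands into four blocks: while one block is made Gaussian, the other three supply the smoothness. No smoothing parameter or Fourier analysis is needed. The argument also yields explicit rates and admits more items.
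\end{abstract}

\section{Introduction}

The Rasch model describes a test in which $n$ persons work on $m$ items. Put $X_{i,j}=1$ if person $i$ solves item $j$, and $X_{i,j}=0$ otherwise. Given the abilities $\beta_1,\ldots,\beta_n$ of the persons, these variables are independent with
\[
P(X_{i,j}=1\mid \beta_i=\beta)=\eta_j(\beta):=\frac{e^{\beta-\theta_j}}{1+e^{\beta-\theta_j}},
\]
where $\theta_j$ is the difficulty of item $j$. In the mixture Rasch model the abilities are unobserved i.i.d.\ variables with an unknown distribution $F$, so the parameter is $(\theta,F)$. The model goes back to Rasch (1960); see Fischer and Molenaar (1995) for a survey and Lindsay et al.\ (1991) for semiparametric estimation.

Liese, Meister and Kappus (2016), henceforth LMK, proved that this model is asymptotically equivalent to a Gaussian one. They assume that $m^\alpha/n$ is bounded. The Gaussian approximation of the item totals needs $\alpha>13$, and that of the whole experiment needs $\alpha>29/2+3D_1$, where $D_1$ is a tail exponent of $F$. Their proof adds Gaussian noise of growing variance to a sum of binary vectors, and balances the errors made in adding, exploiting and removing that noise. It rests on ten lemmas and uses Fourier inversion, exponential inequalities, Hellinger bounds, eigenvalue perturbation and Poisson approximation. We know of no other proof.

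Related total variation bounds for lattice vectors are due to Carter (2002) and Ouimet (2021) for multinomial laws, and to Daskalakis et al.\ (2016) and Diakonikolas et al.\ (2016) for sums of independent random coordinate vectors. These results do not cover the item totals. Barbour et al.\ (2018) treat general lattice vectors by a considerably longer argument based on Stein's method.

In this paper we reprove the theorem of LMK, for the same experiments, under the weaker conditions $m^6/n\to0$ and $m^{9+3D_1}/n\to0$, respectively (Theorem \ref{T:main}). Three observations shorten the proof. First, the summands already provide the smoothness which Lindeberg's method requires. Uniform noise on unit cubes therefore suffices, and the noise added to the data is removed exactly by rounding. Second, this smoothness is only needed on average over the persons, where it can be read off from two items. Third, the two remaining comparisons of Gaussian models follow from one change of variables.

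Several ingredients are borrowed. The experiments, the maps $\Phi$ and $\tau$ between them, the coefficients $\kappa_{i,j}$ and inequality (\ref{eq:quad}) are from LMK, who also use the replacement method of Lindeberg (1922). Uniform noise with rounding is used by Carter (2002). Smoothing by the other summands is a classical idea, see Zolotarev (1997). Our shift estimate is an instance of the exchangeable pair argument of R\"ollin and Ross (2015, Section 3), who also multiply such estimates over independent summands. Inequality (\ref{eq:sand}) is a self-concordance bound as in Bach (2010), and (\ref{eq:russo}) is the Margulis--Russo formula, see Russo (1981). All of these facts are proved below in the form in which we need them.

\section{Asymptotic Equivalence}

We recall the few notions required; see Le Cam and Yang (2000). Let $\TV(P,Q)$ be the supremum of $|\int h\,dP-\int h\,dQ|$ over measurable $h$ with $|h|\le1$, so that $\TV\le2$. On $\R^d$ one may restrict $h$ to $C_b^\infty$, the smooth functions which are bounded together with all their derivatives. A random vector in the argument of $\TV$ stands for its law. Markov kernels do not increase $\TV$. For two joint laws with the same first marginal, $\TV$ is the mean distance of the conditional laws. For two joint laws with the same conditional law given the first component, it is the distance of the first marginals.

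The Le Cam distance $\Delta$ of two experiments $(P_t)$ and $(Q_t)$ is the infimum of all $\varepsilon$ such that $\TV(KP_t,Q_t)\le\varepsilon$ and $\TV(K'Q_t,P_t)\le\varepsilon$ for all $t$, with Markov kernels $K,K'$ not depending on $t$. It satisfies the triangle inequality. Experiments are equivalent if $\Delta=0$, and sequences of experiments are asymptotically equivalent if $\Delta\to0$. Passing to a sufficient statistic, or appending an independent variable with a known law, gives an equivalent experiment.

If a randomization can be undone, only one direction has to be checked:
\begin{equation}\label{eq:inv}
K'KP_t=P_t\ \mbox{ for all }t\qquad\Longrightarrow\qquad \Delta\le\sup_t\TV(KP_t,Q_t).
\end{equation}
Indeed, $\TV(K'Q_t,P_t)=\TV(K'Q_t,K'KP_t)\le\TV(Q_t,KP_t)$.

Throughout, $n\ge4$ and $m\ge2$. We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and the $\ell_1$-norm, $e_j$ for the $j$th coordinate vector, and $[x]$ for componentwise rounding to the nearest integer. The vector $U$ is uniform on the cube $(-1/2,1/2)^d$ of the appropriate dimension and independent of everything else.

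\section{Dimension Reduction}

Fix $R>0$. Let ${\cal A}_{n,m}$ be the experiment of observing $(X_{i,j})$, where $\theta\in[-R,R]^m$, $\sum_j\theta_j=0$, and $F$ ranges over a class $\mathfrak F$. Put $\vartheta_j=\theta_j-\theta_m$ for $j<m$, and
\[
S_i=\sum_{j=1}^mX_{i,j},\qquad Y_i=(X_{i,1},\ldots,X_{i,m-1}),\qquad T=\sum_{i=1}^nY_i,\qquad N_k=\#\{i:S_i=k\}.
\]
We write $S=(S_1,\ldots,S_n)$ and $N=(N_1,\ldots,N_m)$. Let $\mathbb S_k$ be the set of $b\in\{0,1\}^m$ with exactly $k$ ones. A person produces the answers $b\in\mathbb S_k$ with probability
\begin{equation}\label{eq:pmf}
w_k\exp\Big(-\sum_{j<m}\vartheta_jb_j\Big),\qquad w_k:=\int e^{k(\beta-\theta_m)}\prod_{j=1}^m\big(1-\eta_j(\beta)\big)\,dF(\beta).
\end{equation}
So the likelihood is $\exp(-\vartheta^\top T)\prod_{k=0}^mw_k^{N_k}$, where $N_0=n-N_1-\cdots-N_m$. The factorization criterion gives the following reduction, which is also the first step in LMK.

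\begin{theo}\label{T:suff}
The experiment ${\cal A}_{n,m}$ is equivalent to the experiment ${\cal B}_{n,m}$ of observing $(T,N)$.
\end{theo}

For $x\in\R^{m-1}$, draw $b\in\mathbb S_k$ with probability proportional to $\exp(-\sum_{j<m}x_jb_j)$, and let $\mathsf U_{x,k}$ be the law of $(b_1,\ldots,b_{m-1})$. By (\ref{eq:pmf}), given $S$ the $Y_i$ are independent with laws $\mathsf U_{\vartheta,S_i}$. In particular, the law of $T$ given $S$ depends only on $N$. For $\nu\in\mathbb N_0^m$ define
\[
\Psi_\nu(x)=\sum_{k=1}^m\nu_k\log\sum_{b\in\mathbb S_k}\exp\Big(-\sum_{j<m}x_jb_j\Big),\qquad
H_\nu(x)=\nabla^2\Psi_\nu(x)=\sum_{k=1}^m\nu_k\operatorname{cov}(\mathsf U_{x,k}).
\]
Given $N$, the vector $T$ has mean $-\nabla\Psi_N(\vartheta)$ and covariance matrix $H_N(\vartheta)$.

Call $\nu$ nondegenerate if $\nu_1+\cdots+\nu_{m-1}>0$. For $0<k<m$ and each $j<m$, the support of $\mathsf U_{x,k}$ contains two points with difference $e_j$: exchange $b_j=1$ and $b_m=0$. Hence, for nondegenerate $\nu$, the matrix $H_\nu(x)$ is positive definite for all $x$, and $\nabla\Psi_\nu$ is a diffeomorphism onto its range.

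\section{High-dimensional Gaussian Approximation}

In this section $Y_i=(X_{i,1},\ldots,X_{i,d})$, $i=1,\ldots,n$, are arbitrary independent vectors in $\{0,1\}^d$. Let $W=y_0+\sum_iY_i$ with $y_0\in\mathbb Z^d$, and denote its mean and covariance matrix by $\mu$ and $\Lambda$. Let $Z_i$ be Gaussian with the mean $\mu_i$ and the covariance matrix $\Lambda_i$ of $Y_i$, all these vectors being independent. With $Y_i^{-j}$ denoting $Y_i$ without its $j$th component, put
\[
\kappa_{i,j}=E\var(X_{i,j}\mid Y_i^{-j})\in[0,1/4].
\]
We divide $\{1,\ldots,n\}$, once and for all, into four blocks $B_1,\ldots,B_4$ of consecutive integers, each with at least $\lfloor n/4\rfloor\ge n/8$ elements, and set
\begin{equation}\label{eq:sigma}
\sigma^2=\min_{a\le4}\,\min_{j\le d}\,\sum_{i\in B_a}\kappa_{i,j}.
\end{equation}
Suppose that $\sigma>0$. We call a random vector $V$ \emph{regular} if
\[
|E\,\partial_jh(V)|\le 2\|h\|_\infty/\sigma\qquad\mbox{for all }h\in C_b^\infty\mbox{ and }j\le d.
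\]
A single block is regular, both before and after it has been made Gaussian.

\begin{lem}\label{L:reg}
Let $B\subseteq\{1,\ldots,n\}$ contain one of the four blocks. Then $U+\sum_{i\in B}Y_i$ and $\sum_{i\in B}Z_i$ are regular. Moreover $\Lambda_B=\sum_{i\in B}\Lambda_i$ is invertible with $(\Lambda_B^{-1})_{jj}\le\sigma^{-2}$ for all $j$.
\end{lem}

Lindeberg's method needs three derivatives. Each summand lies outside three of the blocks, and each of these provides one derivative.

\begin{theo}\label{T:clt}
If $\sigma>0$, then
\[
\TV\big(W+U,\No(\mu,\Lambda)\big)\le nd^3/\sigma^3 .
\]
In particular, let $y_0$ and the laws of the $Y_i$ depend on a parameter, with $\kappa_{i,j}\ge\kappa>0$ throughout. Then the experiments of observing $W$ and of observing a $\No(\mu,\Lambda)$-vector have Le Cam distance at most $23\,d^3(n\kappa^3)^{-1/2}$.
\end{theo}

\begin{rem}\rm
This contains Theorem 4.1 of LMK. For a noise variance $b_n$, their bound is a constant times a sum which includes the terms $u=\{b_n\log(n\kappa)/(n\kappa)\}^{1/2}d$ and $u'=b_n^{-1/2}d^4/\kappa$. Their hypotheses ensure $n\kappa\ge e$ for large $n$, and then $uu'\ge d^3(n\kappa^3)^{-1/2}$. So Theorem \ref{T:clt} gives $\Delta\le\min\{2,23uu'\}\le(46uu')^{1/2}\le4(u+u')$ for every $b_n$.
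\end{rem}

\section{Gaussian Approximation of the Mixture Rasch Model}

We return to ${\cal B}_{n,m}$ and treat $T$ and $N$ in turn. Our standing assumption is that, for some fixed $L,\gamma>0$,
\begin{equation}\label{eq:mass}
F([-L,L])\ge\gamma\qquad\mbox{for all }F\in\mathfrak F.
\end{equation}
LMK assume that the distributions in $\mathfrak F$ have densities with a common integrable envelope, which implies (\ref{eq:mass}) with $\gamma=1/2$. The letters $c,C$ denote positive constants which depend only on $R,L,\gamma$, and on $D_0,D_1$ whenever (\ref{eq:tail}) below is assumed.

\subsection{Gaussian Model for the Difficulty Parameters}

Put $\Gamma_\vartheta(\nu)=\No(\vartheta,H_\nu(\vartheta)^{-1})$ for nondegenerate $\nu$, and let $\Gamma_\vartheta(\nu)$ be the point mass at $0$ otherwise. Keeping $N$ as before, consider the experiments
\begin{align*}
{\cal C}_{n,m}:&\quad\mbox{observe }(T^*,N),&&{\cal L}(T^*\mid N)=\No\big(-\nabla\Psi_N(\vartheta),H_N(\vartheta)\big),\\
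{\cal D}_{n,m}:&\quad\mbox{observe }(T^{**},N),&&{\cal L}(T^{**}\mid N)=\Gamma_\vartheta(N).
\end{align*}
Let $\sigma^2(S)$ be the quantity (\ref{eq:sigma}) for the conditional laws of $Y_1,\ldots,Y_n$ given $S$, where $d=m-1$. With high probability it is of order $n$, whatever the value of $m=o(n)$.

\begin{lem}\label{L:sigma}
We have $P\big(\sigma^2(S)<cn\big)\le Cm/n$ for all $\theta$ and $F$.
\end{lem}

To compare Gaussian models we use that a map close to the identity nearly preserves the standard normal law.

\begin{lem}\label{L:map}
Let $\xi\sim\No(0,I_d)$, and let $G:\R^d\to\R^d$ be injective and continuously differentiable. Suppose that $|G(z)|\le e^{r(z)}|z|$ and $\det G'(z)\ge e^{-d\,r(z)}$ for all $z$, with a measurable function $r\ge0$. Then
\[
\TV\big(G(\xi),\xi\big)\le16\,d\,\{Er(\xi)^2\}^{1/2}.
\]
\end{lem}

\begin{theo}\label{T:diff}
We have $\Delta({\cal B}_{n,m},{\cal C}_{n,m})\le Cm^3/\sqrt n$ and $\Delta({\cal C}_{n,m},{\cal D}_{n,m})\le Cm^2/\sqrt n$.
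\end{theo}

\subsection{Gaussian Model for the Ability Distribution}

Let $q_k=P(S_1=k)$, $q=(q_0,\ldots,q_m)^\top$ and $\tilde q=(q_1,\ldots,q_m)^\top$. The multinomial vector $N$ has mean $n\tilde q$ and covariance matrix $n\Sigma$, where $\Sigma=\operatorname{diag}(\tilde q)-\tilde q\tilde q^\top$. Write $[x]_+$ for the componentwise positive part of $[x]$, and put
\[
\tau(x_0,\ldots,x_m)=\frac{n\,(x_1,\ldots,x_m)}{\max\{n/2,\;x_0+\cdots+x_m\}}.
\]
The two fully Gaussian experiments of LMK are
\begin{align*}
{\cal E}_{n,m}:&\ \mbox{observe }(T^{**},N^*),&&N^*\sim\No(n\tilde q,n\Sigma),&&{\cal L}(T^{**}\mid N^*)=\Gamma_\vartheta([N^*]_+),\\
{\cal F}_{n,m}:&\ \mbox{observe }(T^{**},N^{**}),&&N^{**}\sim\No(nq,n\operatorname{diag}(q)),&&{\cal L}(T^{**}\mid N^{**})=\Gamma_\vartheta([\tau(N^{**})]_+).
\end{align*}
In both, $T^{**}=0$ exactly when the matrix to be inverted vanishes. The quality of the approximation is governed by $q_*=\inf_{\theta,F}\min_{0\le k\le m}q_k$.

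\begin{theo}\label{T:abil}
We have $\Delta({\cal D}_{n,m},{\cal E}_{n,m})\le64\,m^3(nq_*^3)^{-1/2}$ and $\Delta({\cal E}_{n,m},{\cal F}_{n,m})\le32\,m/\sqrt n$.
\end{theo}

For growing $m$ we adopt the tail condition of LMK: each $F\in\mathfrak F$ has a density $f$ with
\begin{equation}\label{eq:tail}
f(\beta)\ge D_0\exp(-D_1|\beta|),\qquad\beta\in\R,
\end{equation}
for fixed $D_0,D_1>0$.

\begin{lem}\label{L:q}
We have $q_*\ge\gamma(1+e^{L+R})^{-m}$. Under (\ref{eq:tail}) we also have $q_*\ge c\,m^{-1-D_1}$.
\end{lem}

Theorems \ref{T:suff}, \ref{T:diff} and \ref{T:abil}, Lemma \ref{L:q} and the triangle inequality now give the main result.

\begin{theo}\label{T:main}
Assume (\ref{eq:mass}).
\begin{enumerate}
\item[(a)] The Le Cam distance of ${\cal A}_{n,m}$ from each of ${\cal C}_{n,m}$ and ${\cal D}_{n,m}$ is at most $C(m^6/n)^{1/2}$.
\item[(b)] Under (\ref{eq:tail}), its distance from each of ${\cal E}_{n,m}$ and ${\cal F}_{n,m}$ is at most $C(m^{9+3D_1}/n)^{1/2}$.
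\item[(c)] If $m=m_n$ is bounded, all four distances are $O(n^{-1/2})$, without (\ref{eq:tail}).
\end{enumerate}
\end{theo}

The bounds in (a) and (b) tend to zero if $m_n^\alpha/n$ is bounded for some $\alpha>6$ and some $\alpha>9+3D_1$, respectively. Hence Theorem \ref{T:main} contains the equivalences in Theorems 5.1--5.4 of LMK, including their variant for bounded $m$. The sequence $b_n$ in their statements only specifies a randomization; none of the experiments depends on it.

\section{Conclusions and Outlook}

The mixture Rasch model can be made Gaussian by adding uniform noise to its sufficient statistic and then transforming the result. Every decision procedure with bounded loss in ${\cal D}_{n,m}$ or ${\cal F}_{n,m}$ carries over to the original data, with a change in risk controlled by Theorem \ref{T:main}. This applies, for instance, to coverage probabilities of confidence regions. We do not claim that the exponents $6$ and $9+3D_1$ are optimal.

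\section{Proofs}

\noindent{\it Proof of Lemma \ref{L:reg}}: Fix $j$. Put $W_B=\sum_{i\in B}Y_i$, $s=\sum_{i\in B}\kappa_{i,j}\ge\sigma^2$, $p_i=E(X_{i,j}\mid Y_i^{-j})$ and
\[
A=\sum_{i\in B}X_{i,j}(1-p_i),\qquad A'=\sum_{i\in B}(1-X_{i,j})p_i.
\]
Both are sums of independent $[0,1]$-valued variables with total mean $s$, so their variances are at most $s$. For bounded $g$ we have $E\,Ag(W_B)=E\,A'g(W_B+e_j)$. Indeed, given all components except $X_{i,j}$, the $i$th term on either side has expectation $p_i(1-p_i)\,g(W_B-X_{i,j}e_j+e_j)$. Therefore
\[
|Eg(W_B+e_j)-Eg(W_B)|=s^{-1}\big|E(s-A')g(W_B+e_j)-E(s-A)g(W_B)\big|\le2\|g\|_\infty/\sqrt s .
\]
Take $g(w)=Eh(w+U')$, where $U'$ is $U$ with its $j$th component replaced by $-1/2$. Integration over that component gives $E\,\partial_jh(w+U)=g(w+e_j)-g(w)$. So $W_B+U$ is regular.

Next, for all $v\in\R^d$ and all $j$,
\begin{equation}\label{eq:quad}
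v^\top\Lambda_Bv\ge\sum_{i\in B}E\var(v^\top Y_i\mid Y_i^{-j})\ge\sigma^2v_j^2.
\end{equation}
Thus $\Lambda_B$ is invertible, and $v=\Lambda_B^{-1}e_j$ yields $(\Lambda_B^{-1})_{jj}\le\sigma^{-2}$. For $Z_B=\sum_{i\in B}Z_i$, integration by parts gives
\[
|E\,\partial_jh(Z_B)|=\big|E\,h(Z_B)\,e_j^\top\Lambda_B^{-1}(Z_B-EZ_B)\big|\le\|h\|_\infty(\Lambda_B^{-1})_{jj}^{1/2}\le\|h\|_\infty/\sigma .
\]
Hence $Z_B$ is regular as well.\hfill$\square$

\bigskip
\noindent{\it Proof of Theorem \ref{T:clt}}: We may take $y_0=0$. If $V$ is regular and $h\in C_b^\infty$, then $x\mapsto Eh(x+V)$ lies in $C_b^\infty$, and its first partial derivatives are bounded by $2\|h\|_\infty/\sigma$. Consequently, for $V'$ independent of $V$, the sum $V+V'$ is regular and
\begin{equation}\label{eq:shift}
\TV(V+V',V)\le2E|V'|_1/\sigma .
\end{equation}

Let $\bar U=U+U_2+U_3$ be the sum of three independent copies of $U$, and put
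\[
Z=\sum_{l=1}^nZ_l,\qquad V_i=\bar U+\sum_{l<i}Z_l+\sum_{l>i}Y_l .
\]
Each of the three blocks not containing $i$ enters $V_i$ either entirely through the $Y_l$ or entirely through the $Z_l$. Attach one uniform vector to each of them, and the remaining summands to any one of them. By Lemma \ref{L:reg}, this writes $V_i$ as a sum of three independent regular vectors. Let $h\in C_b^\infty$ with $|h|\le1$. Using one of these vectors for each derivative, we see that all third partial derivatives of $g_i(x)=Eh(x+V_i)$ are bounded by $8/\sigma^3$.

Expand $g_i$ to second order at $\mu_i$. Since $Y_i$ and $Z_i$ share their first two moments,
\[
|Eg_i(Y_i)-Eg_i(Z_i)|\le\frac{8}{6\sigma^3}\big(E|Y_i-\mu_i|_1^3+E|Z_i-\mu_i|_1^3\big)\le\frac{2d^3}{3\sigma^3}.
\]
Here we used $|x|_1^3\le d^2\sum_j|x_j|^3$, and that each component of $Y_i$ and $Z_i$ has third absolute central moment at most $1/4$. As $V_i+Z_i=V_{i+1}+Y_{i+1}$, summation over $i$ gives
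\[
\TV(W+\bar U,Z+\bar U)\le\frac{2nd^3}{3\sigma^3}.
\]
The vectors $W+U$ and $Z$ are regular, and $E|U|_1=d/4$. So (\ref{eq:shift}) and $\sigma^2\le n/16$ imply
\[
\TV(W+U,W+\bar U)+\TV(Z+\bar U,Z)\le\frac{5d}{2\sigma}\le\frac{5nd}{32\sigma^3}.
\]
The last two displays prove the first claim. The second follows from (\ref{eq:inv}), because $[W+U]=W$, $\sigma^2\ge n\kappa/8$ and $8^{3/2}<23$.\hfill$\square$

\bigskip
\noindent{\it Proof of Lemma \ref{L:sigma}}: For fixed $j<m$, the conditional coefficients
\[
\kappa_{i,j}=E\{\var(X_{i,j}\mid Y_i^{-j},S_i)\mid S_i\},\qquad i=1,\ldots,n,
\]
are i.i.d.\ with values in $[0,1/4]$. Conditioning also on $\beta_i$ can only decrease the mean conditional variance. Knowing $(Y_i^{-j},S_i)$ amounts to knowing $Y_i^{-j}$ and $X_{i,j}+X_{i,m}$, and given $\beta_i$ the vector $Y_i^{-j}$ is independent of $(X_{i,j},X_{i,m})$. With $a=\eta_j(\beta_i)(1-\eta_m(\beta_i))$ and $a'=\eta_m(\beta_i)(1-\eta_j(\beta_i))$ we obtain
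\[
E\kappa_{i,j}\ge E\var(X_{i,j}\mid X_{i,j}+X_{i,m},\beta_i)=E\frac{aa'}{a+a'}\ge E\,aa'\ge\gamma(1+e^{L+R})^{-4}=:16c .
\]
The last inequality holds because all $\eta_l(\beta)$ and $1-\eta_l(\beta)$ are at least $(1+e^{L+R})^{-1}$ for $|\beta|\le L$. Each of the $4(m-1)$ sums in (\ref{eq:sigma}) thus has mean at least $2cn$ and variance at most $n$. Chebyshev's inequality gives $P(\sigma^2(S)<cn)\le4m/(c^2n)$.\hfill$\square$

\bigskip
\noindent{\it Proof of Lemma \ref{L:map}}: Let $\varphi$ and $g$ be the densities of $\xi$ and $G(\xi)$. We have $g(G(z))\det G'(z)=\varphi(z)$, so that, with $r=r(\xi)$,
\[
\TV\big(G(\xi),\xi\big)=2E\Big(1-\frac{\varphi(G(\xi))}{g(G(\xi))}\Big)_+\le2E\Big(1-\exp\big\{-\tfrac12(e^{2r}-1)|\xi|^2-dr\big\}\Big).
\]
The last integrand is at most $r(4|\xi|^2+d)$. This is trivial for $r\ge1$, and for $r<1$ it follows from $1-e^{-x}\le x$ and $e^{2r}-1\le8r$. Since $E|\xi|^4\le3d^2$, the $L_2$-norm of $4|\xi|^2+d$ is at most $8d$. The Cauchy--Schwarz inequality finishes the proof.\hfill$\square$

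\bigskip
\noindent{\it Proof of Theorem \ref{T:diff}}: Let $\Phi(x,\nu)=(-\nabla\Psi_\nu(x),\nu)$. We recover $(T,N)$ from $(T+U,N)$ by rounding. We also recover $(T^{**},N)$ from $\Phi(T^{**},N)$, since either $\nabla\Psi_N$ is a diffeomorphism onto its range or $T^{**}=0$. By (\ref{eq:inv}) it suffices to bound the means of
\[
\delta_1(N)=\TV\big({\cal L}(T+U\mid N),{\cal L}(T^*\mid N)\big),\qquad
\delta_2(N)=\TV\big({\cal L}(-\nabla\Psi_N(T^{**})\mid N),{\cal L}(T^*\mid N)\big).
\]
By Lemma \ref{L:sigma}, the event $\sigma^2(S)<cn$ contributes at most $Cm/n$ to either mean. So fix $S$ with $\sigma^2=\sigma^2(S)\ge cn$. As ${\cal L}(T\mid S)={\cal L}(T\mid N)$, Theorem \ref{T:clt} gives $\delta_1(N)\le nm^3/\sigma^3\le Cm^3/\sqrt n$.

For $\delta_2$, put $H=H_N(\vartheta)$. By Lemma \ref{L:reg} it is invertible with $(H^{-1})_{jj}\le\sigma^{-2}$; in particular $N$ is nondegenerate. The density of $\mathsf U_{\vartheta+y,k}$ with respect to $\mathsf U_{\vartheta,k}$ lies between $e^{-|y|_1}$ and $e^{|y|_1}$, because $|y^\top(b-b')|\le|y|_1$ for binary $b,b'$. Since $\var X=\min_tE(X-t)^2$, variances change by at most the same factors. Hence, in the order of symmetric matrices,
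\begin{equation}\label{eq:sand}
e^{-|y|_1}H\le H_N(\vartheta+y)\le e^{|y|_1}H,\qquad y\in\R^{m-1}.
\end{equation}
Define
\[
G(z)=H^{-1/2}\big\{\nabla\Psi_N(\vartheta+H^{-1/2}z)-\nabla\Psi_N(\vartheta)\big\},\qquad r(z)=|H^{-1/2}z|_1 .
\]
Given $N$, we may write $T^{**}=\vartheta+H^{-1/2}\xi$ with $\xi$ standard normal. The map $z\mapsto-\nabla\Psi_N(\vartheta)-H^{1/2}z$ sends $G(\xi)$ to $-\nabla\Psi_N(T^{**})$, and $\xi$ to a copy of $T^*$. So $\delta_2(N)=\TV(G(\xi),\xi)$.

By (\ref{eq:sand}), the symmetric matrix $G'(z)$ has its eigenvalues in $[e^{-r(z)},e^{r(z)}]$. Moreover $G$ is injective, $G(z)=\int_0^1G'(tz)z\,dt$, and $r(tz)\le r(z)$ for $t\in[0,1]$. Thus Lemma \ref{L:map} applies. Minkowski's inequality yields
\[
\delta_2(N)\le16m\sum_{j<m}(H^{-1})_{jj}^{1/2}\le16m^2/\sigma\le Cm^2/\sqrt n,
\]
as required.\hfill$\square$

\bigskip
\noindent{\it Proof of Theorem \ref{T:abil}}: The vector $N$ is the sum of the independent binary vectors $(1_{\{S_i=j\}})_{j=1,\ldots,m}$. For these, $\kappa_{i,j}=q_0q_j/(q_0+q_j)\ge q_*/2$, so $\sigma^2\ge nq_*/16$. Theorem \ref{T:clt} gives $\TV(N+U,N^*)\le64\,m^3(nq_*^3)^{-1/2}$. As $[N+U]_+=N$, the variable $T^{**}$ is generated from $N+U$ in ${\cal D}_{n,m}$ by the same kernel as from $N^*$ in ${\cal E}_{n,m}$. So the same bound holds for the joint laws with $T^{**}$, and (\ref{eq:inv}) proves the first claim.

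For the second, let $M=\sum_{k=0}^mN_k^{**}\sim\No(n,n)$. The map $N^{**}\mapsto(\tau(N^{**}),M)$ is invertible. We append an independent $\No(n,n)$-variable $M^*$ to ${\cal E}_{n,m}$, which gives an equivalent experiment. Again $T^{**}$ is generated by the same kernel on both sides, so it remains to compare $(\tau(N^{**}),M)$ with $(N^*,M^*)$.

Given $M=v$, the vector $N^{**}$ has the law $\No\big(vq,n\operatorname{diag}(q)-nqq^\top\big)$. For $v\ge n/2$ it follows that
\[
{\cal L}(\tau(N^{**})\mid M=v)=\No\big(n\tilde q,(n/v)^2\,n\Sigma\big).
\]
Apply Lemma \ref{L:map} with $G(z)=(n/v)z$ and $r=|\log(v/n)|\le2|v-n|/n$. It shows that this law is within $32m|v-n|/n$ of ${\cal L}(N^*)$. For $v<n/2$ that bound exceeds $2$ and holds trivially. Finally, $E|M-n|\le\sqrt n$.\hfill$\square$

\bigskip
\noindent{\it Proof of Lemma \ref{L:q}}: For $|\beta|\le L$, every answer pattern has probability at least $(1+e^{L+R})^{-m}$. This gives the first claim.

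For the second, write $P_\beta$ for the probability given $\beta_1=\beta$, and let $1\le k\le m$. The function $u(\beta)=P_\beta(S_1\ge k)$ is affine in each $\eta_j$, with slope $P_\beta(S_1-X_{1,j}=k-1)$. Since $\eta_j'=\eta_j(1-\eta_j)$,
\begin{equation}\label{eq:russo}
u'(\beta)=\sum_{j=1}^m\eta_j(1-\eta_j)P_\beta(S_1-X_{1,j}=k-1)\le m\min\big\{P_\beta(S_1=k),P_\beta(S_1=k-1)\big\}.
\end{equation}
With $\ell=R+\log(4m)$, the union bound gives $u(-\ell)\le me^{R-\ell}=1/4$, and likewise $u(\ell)\ge3/4$. Integrating (\ref{eq:russo}) over $[-\ell,\ell]$, we obtain for every $k=0,\ldots,m$ that
\[
q_k\ge D_0e^{-D_1\ell}\int_{-\ell}^{\ell}P_\beta(S_1=k)\,d\beta\ge\frac{D_0e^{-D_1\ell}}{2m}=c\,m^{-1-D_1}.
\]
This proves the lemma.\hfill$\square$

\end{document}
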